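\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem*{itheorem}{Theorem}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\clip}{clip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\lv}{\mathsf{v}}
\newcommand{\lh}{\mathsf{h}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\allowdisplaybreaks

\begin{document}

\title{The mixing exponent of dyadic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relaxation time and the mixing time of the edge-flip
Markov chain on dyadic tilings with $n$ tiles are both $n^{z+o(1)}$ for a
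single constant $z$, and that $2<z<2.497$. The previous bounds, due to
Cannon, Levin and Stauffer, were $\Omega(n^{1.38})$ and $O(n^{4.09})$ for
the relaxation time, and $O(n^{5.09})$ for the mixing time.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Flips of dyadic tilings}
A \emph{dyadic rectangle} is a product of two intervals of the form
$[a2^{-s},(a+1)2^{-s}]\subset[0,1]$, with $a,s$ integers. Let $\Omega_k$ be
the set of tilings of the unit square by $n=2^k$ dyadic rectangles of area
$1/n$. If two tiles form a dyadic rectangle, we may \emph{flip} them, that is,
bisect their union in the other direction. Random flips define a Markov chain
whose stationary distribution is uniform.

The problem of its mixing time was raised by Janson, Randall and Spencer
\cite{JRS} in 2002. Cannon, Miracle and Randall \cite{CMR} weighted tilings by
their total edge length, and showed that the uniform measure is the critical
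point between polynomial and exponential mixing. At that point, Cannon, Levin
and Stauffer \cite{CLS} proved that the relaxation and mixing times satisfy
\[
\trel=\Omega(n^{1.38}),\qquad \trel=O(n^{4.09}),\qquad \tmix=O(n^{5.09}).
\]
These bounds leave open whether either time obeys a power law, whether the two
have the same exponent, and whether that exponent is the diffusive value $2$.
We answer all three questions.

\subsection*{Interchange of cuts}
Bremner and Dotsenko \cite{BD} model the tensor product of free operads by
subdivisions of a cube. Their central observation is that the directions in
which a subdivision can be cut all the way through may be used in any order.
They organise these \emph{cut-through directions} into a Koszul complex, which
turns an inclusion-exclusion count into a statement of linear algebra.

For dyadic tilings, the vertical and the horizontal cut give
\begin{equation}\label{eq:glue}
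\Omega_k=\Omega_{k-1}^2\cup_{\Omega_{k-2}^4}\Omega_{k-1}^2 ,
\end{equation}
where the gluing is the interchange law. The resulting recurrence for
$|\Omega_k|$ is older \cite{LSV,JRS}. What we take from \cite{BD} is the use
of \eqref{eq:glue} on the linear level. It is a decomposition of the flip
graph, so it applies to one-chains (flows) and to their energies, and the
interchange law becomes a commutation rule for operators on flows.

\subsection*{Renormalisation methods}
Iterating \eqref{eq:glue} makes the flip graph resemble a self-similar
fractal, and leads to the following result.

\begin{itheorem}[Th.~\ref{th:main}]
There is a constant $z$ with $2<z<2.497$ such that
\[
\trel=n^{z+o(1)}\qquad\text{and}\qquad\tmix=n^{z+o(1)} .
\]
\end{itheorem}

We do not determine the exact value of $z$. Gluing flows and proving
submultiplicativity are ideas from the study of the Sierpi\'nski carpet by
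Barlow and Bass \cite{BB} and by Kusuoka and Zhou \cite{KZ}. An additional
difficulty here is that coarse-graining does not preserve the uniform measure.

\subsection*{Organisation of the paper}
Section \ref{sec:rec} fixes notation. Section \ref{sec:tree} encodes tilings
by trees, and introduces a family of measures closed under coarse-graining.
Section \ref{sec:proof} proves the upper bound, the existence of $z$, and the
inequality $z>2$, in this order. Section \ref{sec:end} describes what remains
open.

\section{Recollections}\label{sec:rec}

The letters $c,C$ denote positive absolute constants that may change from line
to line.

\subsection{Cuts and blocks}
Two overlapping dyadic rectangles are either nested or they \emph{cross}, one
being strictly wider and the other strictly taller. A dyadic subrectangle of
$R$ is \emph{wide in $R$} if it has the width of $R$, and \emph{tall in $R$}
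if it has the height of $R$. By default $R$ is the unit square.

In $\Omega_k$, a dyadic rectangle of area $2^{j-k}$ has \emph{level} $j$. It
is a \emph{block} of $T$ if it is a union of tiles of $T$. We then regard its
\emph{filling} $T|_R$ as an element of $\Omega_j$. A \emph{pair} is a block of
level $1$. It is horizontal or vertical according to the direction of its cut.
We write $T^P$ for the result of flipping a pair $P$; flips are the edges of
the \emph{flip graph}. Let $V_k,H_k\subset\Omega_k$ consist of the tilings
containing the vertical, respectively horizontal, bisector of the square. We
omit the index when it is clear.

\begin{lemma}\label{lm:cut}
Let $k\ge1$. Then $T\in V$ if and only if $T$ has no wide tile, and $T\in H$
if and only if $T$ has no tall tile. Every proper block lies in a half of the
square which is a block. For $k\ge2$, the decomposition \eqref{eq:glue} holds
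for flip graphs, its three pieces being induced on $V$, $H$ and $V\cap H$.
\end{lemma}

\begin{proof}
The first assertion is clear. A proper wide block and a proper tall block
cannot coexist if one of them is a tile. Hence $\Omega_k=V\cup H$, a proper
wide block forces $T\in H$, and a proper tall block forces $T\in V$. Any other
proper block lies in a quarter. This proves the second assertion. Apply it to
pairs, and note that flipping a wide pair cannot preserve $V$, nor flipping a
tall pair preserve $H$.
\end{proof}

Put $p_k=|V_k|/|\Omega_k|$. Then $p_1=1/2$ and $1=2p_k-p_kp_{k-1}^2$, so
$p_k=\varphi(p_{k-1})$ with $\varphi(x)=1/(2-x^2)$. Set
\[
p=\tfrac{\sqrt5-1}{2},\qquad \delta=2p^3<0.473 .
\]
The map $\varphi$ preserves $[1/2,p]$, fixes $p$, and satisfies
$0<\varphi'\le\delta$ there. Thus $p_k$ increases to $p$, and
$p-p_{l+1}\le\delta^l$.

Let $b_{k,i}$ be the mean number of blocks of level $i\ge1$ in $\Omega_k$.
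Inclusion-exclusion gives $b_{k,i}=4p_kb_{k-1,i}-4(2p_k-1)b_{k-2,i}$ for
$k>i$. So each increment of $2^{i-k}b_{k,i}$ is the previous one times
$2p_k-1<1/4$, and
\begin{equation}\label{eq:blocks}
2^{k-i}\le b_{k,i}\le\tfrac43\,2^{k-i}.
\end{equation}
Also, by Lemma \ref{lm:cut}, the mean number of wide blocks of level $i$ is at
most $(2p)^{k-i}$.

\subsection{The Markov chain}
The chain of \cite{CLS} picks a tile and one of its four sides uniformly, and
flips that side if it is the cut of a pair. Each possible flip has probability
$1/(2n)$, and the holding probability is at least $1/2$.

Put $D_Pf(T)=f(T)-f(T^P)$ if $P$ is a horizontal pair of $T$, and $D_Pf(T)=0$
otherwise. For a probability measure $\mu$ on $\Omega_k$, let
\[
\En_\mu(f)=\E_\mu\sum_P(D_Pf)^2,\qquad
\Ent_\mu f^2=\E_\mu\big[f^2\log(f^2/\E_\mu f^2)\big].
\]
Unless another measure is specified, we use the uniform one. Let
$\tau_k=\sup_f\Var f/\En(f)$, so that $\trel=2n\tau_k$. We use two standard
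facts \cite[Ch.~12]{LP}, \cite[\S3]{DS}. If $\Ent f^2\le\lambda\En(f)$ for all
$f$, and $k\ge2$, then
\begin{equation}\label{eq:mix}
(\trel-1)\log2\le\tmix\le Cn\lambda\,(1+\log\log|\Omega_k|).
\end{equation}
We also use the chain rules for variance and entropy, and their subadditivity
on product spaces.

\section{A tree model for dyadic tilings}\label{sec:tree}

\subsection{Labelled trees}
The following coding comes from \cite{JRS}. The square is a \emph{node} of
$T$. A node $R$ of positive level has label $\lv$ if $T|_R\in V$, and then its
children are its left and right halves. Otherwise it has label $\lh$, and its
children are its lower and upper halves. By Lemma \ref{lm:cut}, this
identifies $\Omega_k$ with the labellings of the complete binary tree with
levels $k,\dots,1$ in which no $\lh$-node has two $\lv$-children. In
particular, $|\Omega_k|\le2^n$.

Every horizontal pair $P$ is a node. Indeed, let $Q\supsetneq P$ be a node. If
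$Q$ has label $\lv$, then $P$ is not wide in $Q$. If $Q$ has label $\lh$, it
contains a wide tile, so $P$ is not tall in $Q$. In both cases $P$ lies in a
child of $Q$.

Call a labelled node \emph{free} unless its parent has label $\lh$ and its
sibling has label $\lv$. The filling of a free node can be changed arbitrarily
without affecting the rest of the tree. We write $R^-,R^+$ for the left and
right halves of $R$.

\begin{lemma}\label{lm:flip}
Let $P$ be a horizontal pair of $T$, let $Q_i$ be the node of level $i$
containing it, and let $B_i$ be the sibling of $Q_i$. Let $m$ be maximal such
that the tiles of $P$ are precisely the tiles that are wide in $Q_m$. Then
$Q_m$ is free, and $B_i$ has label $\lv$ for $i<m$. The tree of $T^P$ differs
from that of $T$ only as follows. The node $Q_m$ gets label $\lv$, and for
$2\le i\le m$ the rectangle $Q_i^\pm$ is an $\lh$-node with children
$Q_{i-1}^\pm$ and $B_{i-1}^\pm$. The subtrees at $B_{i-1}^\pm$ are unchanged.
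\end{lemma}

\begin{proof}
The nodes $Q_1,\dots,Q_m$ have the same width, and $B_i$ has no wide tile for
$i<m$. If $Q_m$ were not free, $m$ would not be maximal. After the flip, $Q_m$
has no wide tile, while one of the new tiles is wide in each $Q_i^\pm$.
\end{proof}

\subsection{A family of measures}
For $x\in[1/2,p]$, put $y=(1-x)/x\in[p,1]$ and $x_j=\varphi^{j-1}(x)$. Let
$\pi_k^x$ give $T$ a probability proportional to $y$ raised to the number of
horizontal pairs of $T$. So $\pi_k^{1/2}$ is uniform. A flip changes that
number by at most one.

Horizontal pairs are the $\lh$-nodes of level $1$. By induction on $k$, the
labels under $\pi_k^x$ are therefore generated from the root down as follows.
The root has label $\lv$ with probability $x_k$. Two siblings of level $j$
independently have label $\lv$ with probability $x_j$, conditioned on not both
doing so if their parent has label $\lh$. Given the rest of the tree, the
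filling of a free node of level $j$ has law $\pi_j^x$.

Write $\En^x$ for the energy with respect to $\pi_k^x$. Let $\tau_k(x)$ and
$\sigma_k(x)$ be the best constants in
\[
\Var f\le\tau_k(x)\En^x(f),\qquad
\big(\E[f\mid V^c]-\E[f\mid V]\big)^2\le\sigma_k(x)\En^x(f),
\]
where expectations refer to $\pi_k^x$. They are finite, since the flip graph
is connected by \eqref{eq:glue}. Put
$\bar\tau_k(x)=\max_{1\le j\le k}\tau_j(x)\ge\tau_1(x)=x$. We omit $x$ when it
is $1/2$.

\subsection{Reduction to a single label}
The next lemma uses the recursion familiar for spin systems on trees
\cite{MSW}.

\begin{lemma}\label{lm:tree}
Let $\mu$ be $\pi_k^x$, possibly conditioned on the label of the root. Then
\[
\Var_\mu f\le C\sum_{j\le k}\sigma_j(x)\,\En_\mu(f),\qquad
\Ent_\mu f^2\le C\sum_{j\le k}\tau_j(x)\,\En_\mu(f).
\]
\end{lemma}

\begin{proof}
We first treat the conditioned measures by induction, with sums over $j<k$.
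For $k=1$ they are point masses. For $k>1$, let $s$ denote the labels of the
two children of the root. It takes at most four values, each with probability
at least $c$, and these are connected by changes of one label.

Let $s,s'$ differ in one label. Let $A,A'$ be independent fillings of that
child with the two labels, and let $U$ be an independent filling of the other
child with its common label. The product of $\pi^x_{k-1}$ and the law of $U$
is at most $C\mu$. Hence
\begin{align*}
(\E_sf-\E_{s'}f)^2&\le\sigma_{k-1}(x)\,\E\,\En^x(f(\cdot,U))
 \le C\sigma_{k-1}(x)\En_\mu(f),\\
\big((\E_sf^2)^{1/2}-(\E_{s'}f^2)^{1/2}\big)^2
 &\le\E\big(f(A,U)-f(A',U)\big)^2\le C\tau_{k-1}(x)\En_\mu(f).
\end{align*}
On a space whose atoms have mass at least $c$, both $\Var G$ and $\Ent G^2$
are at most $C(\max G-\min G)^2$. This bounds the variance of $\E_sf$ and the
entropy of $\E_sf^2$. Given $s$, the children are independent, so the chain
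rule, subadditivity and the induction hypothesis complete the step. For the
unconditioned measure, apply the same argument once more to the label of the
root.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The diffusive bound}
Let $\hgt$ be the function on the square equal to
$\log_2(\text{width}/\text{height})$ on each tile, and let
$\Phi=n\int\hgt$. Up to normalisation, this is the total height of \cite{JRS}.
By symmetry $\E\Phi=0$. On $V$, the value of $\Phi$ is the sum of its values
on the two halves, minus $n$. So $\E[\Phi\mid V]=-n$. A flip changes $\Phi$ by
$4$, and there are at most $n/2$ horizontal pairs. Thus
\begin{equation}\label{eq:diff}
\Var\Phi\ge n^2/2,\qquad\En(\Phi)\le8n,\qquad\tau_k\ge n/16 .
\end{equation}

\subsection{A flow built from interchanging cuts}
Put $\rho=1.68^2$.

\begin{proposition}\label{pr:upper}
We have $\tau_k\le C\rho^k$.
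\end{proposition}

\begin{proof}
For functions on the edges of $\Omega_k$, put
$\langle F,G\rangle=|\Omega_k|^{-1}\sum_eF(e)G(e)$. We view $Df$ as such a
function, so $\En(f)=\|Df\|^2$. We shall construct $\theta_k\ge0$ with
\begin{equation}\label{eq:flow}
\langle\theta_k,Df\rangle=\E[f\mid V^c]-\E[f\mid V].
\end{equation}
Then $\sigma_k\le\|\theta_k\|^2$. By Lemma \ref{lm:tree}, it suffices to prove
$\|\theta_k\|^2\le C\rho^k$.

\emph{The operators.} A star denotes reflection in the diagonal of the square.
An edge within $H_k$ consists of an edge $e$ of $\Omega_{k-1}$ in one half and
a tiling $Y$ of the other. Let $\HH[F,g]$ take the value $F(e)g(Y)$ on it, and
vanish on all other edges. For a function $G$ on the edges of $\Omega_k$, let
$M_HG(e)$ be its average over the choice of the half and of $Y$. Define $M_V$
likewise, so $(M_HG)^*=M_V(G^*)$. Directly,
\begin{equation}\label{eq:op1}
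\begin{gathered}
\|\HH[F,g]\|^2=2p_k\|F\|^2\,\E g^2,\qquad M_H\HH[F,g]=(\E g)F,\\
\langle\HH[F,1],G\rangle=2p_k\langle F,M_HG\rangle .
\end{gathered}
\end{equation}
Suppose that $k\ge3$ and that $g$ equals a constant $g_0$ on $V_{k-1}$. The
interchange law gives
\begin{equation}\label{eq:op2}
\begin{gathered}
M_V\HH[F,g]=g_0\,p_{k-1}\HH[M_VF,1],\\
\langle\HH[F,g],\HH[F,g]^*\rangle
 =4g_0^2\,p_kp_{k-1}^2\langle M_VF,(M_VF)^*\rangle .
\end{gathered}
\end{equation}
Indeed, only edges within $V\cap H=\Omega_{k-2}^4$ contribute, and there
$g=g_0$. In the first formula, the half being averaged must lie in $H$, which
has probability $p_{k-1}$, and its two quarters are then uniform. In the
second, the flip lies in one of four quarters, and the two adjacent quarters
are averaged independently.

\emph{The flow.} Put $\theta_1=2$. For $k\ge2$ and $q=p_{k-1}$, let $g$ equal
$1/(2q)$ on $V_{k-1}$ and $1/(2+2q)$ elsewhere. Set
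\[
a_k=p_k^{-1}\HH[\theta_{k-1},g],\qquad\theta_k=a_k+(1-q^2)a_k^* .
\]
Let $m_0,m_1$ be the uniform measures on $V_{k-1}$ and its complement. The
measure with density $g$ is $m=\frac12m_0+\frac{1-q}{2(1+q)}m_1$. By
induction, $\langle a_k,Df\rangle$ is the integral of $f$ over $H_k$ against
\begin{multline*}
(m_1-m_0)\otimes m+m\otimes(m_1-m_0)\\
=\tfrac{q}{1+q}(m_0\otimes m_1+m_1\otimes m_0)
+\tfrac{1-q}{1+q}\,m_1\otimes m_1-m_0\otimes m_0 .
\end{multline*}
This is $\E[f\mid V^c]-\E[f\mid V\cap H]$. Reflection reverses the sign of
$D$, so $\langle a_k^*,Df\rangle=\E[f\mid V\cap H]-\E[f\mid H^c]$. Since $H$
has probability $q^2$ given $V$, we obtain \eqref{eq:flow}.

\emph{The energy.} Write $\approx$ for equality up to a factor $1+o(1)$ as
$k\to\infty$, uniformly over edges. All our functions are nonnegative, so such
relations survive sums and inner products. We have $g_0\approx1/(2p)$,
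$\E g\approx p$, $\E g^2\approx(1+p^5)/(4p)$ and $1-q^2\approx p$. Put
\[
\chi_k=M_Va_{k+1},\quad\psi_k=M_V\theta_{k+1},\quad\xi_k=M_V\psi_{k+1},\quad
s_k=\langle\chi_k,\theta_k\rangle,\quad t_k=\langle\chi_k,\chi_k^*\rangle .
\]
Formulas \eqref{eq:op1} and \eqref{eq:op2} yield
\begin{gather*}
\psi_k\approx\chi_k+p\theta_k^*,\qquad
M_H\theta_{k+1}\approx\theta_k+p\chi_k^*,\qquad
\chi_k\approx\tfrac1{2p}\HH[\psi_{k-1},1],\\
\xi_k\approx\tfrac12\HH[\xi_{k-1},1]+p\theta_k^*+p^2\chi_k,\qquad
s_k\approx\langle\psi_{k-1},M_H\theta_k\rangle,\qquad
t_k\approx p\langle\xi_{k-2},\xi_{k-2}^*\rangle,\\
\|\theta_k\|^2\approx\frac{(1+p^2)(1+p^5)}{2p^2}\|\theta_{k-1}\|^2
 +2\langle\psi_{k-2},\psi_{k-2}^*\rangle .
\end{gather*}
Rounding the coefficients up, we obtain for all large $k$
\begin{align*}
\|\theta_k\|^2&\le1.98\|\theta_{k-1}\|^2
 +2\big(t_{k-2}+1.24s_{k-2}+0.383\|\theta_{k-2}\|^2\big),\\
\|\chi_k\|&\le0.9\big(\|\chi_{k-1}\|+0.62\|\theta_{k-1}\|\big),\\
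\|\xi_k\|&\le0.56\|\xi_{k-1}\|+0.62\|\theta_k\|+0.383\|\chi_k\|,\\
t_k&\le0.62\|\xi_{k-2}\|^2,\\
s_k&\le1.383s_{k-1}+0.62\big(t_{k-1}+\|\theta_{k-1}\|^2\big).
\end{align*}
Let $N_k=N_0\cdot1.68^k$, with $N_0$ large enough to cover the initial values.
The bounds
\[
\|\theta_k\|\le N_k,\quad\|\chi_k\|\le0.72N_k,\quad\|\xi_k\|\le1.35N_k,\quad
t_k\le0.15N_k^2,\quad s_k\le0.5N_k^2
\]
follow by induction, since substitution returns coefficients less than
$0.992$, $0.718$, $1.346$, $0.142$ and $0.498$.
\end{proof}

\subsection{Existence of the exponent}
For $k,l\ge1$ and $T\in\Omega_{k+l}$, let $S(T)\in\Omega_k$ be the tiling by
the nodes of level $l$. Its tree is the truncated tree of $T$. So if $T$ is
uniform, $S(T)$ has law $\pi_k^x$ with $x=p_{l+1}$. The fibre over $S$
consists of all ways to fill the tiles of $S$ so that no horizontal pair of
$S$ gets a filling in $V_{l+1}$.

\begin{lemma}\label{lm:coarse}
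We have $\tau_k(p_{l+1})\le\tau_{k+l}\le Ck\,\bar\tau_k(p_{l+1})\,\tau_l$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{lm:flip}, a flip leaves $S(T)$ unchanged if
$m\le l$, and otherwise flips its horizontal pair $Q_{l+1}$. In the latter
case $T$ and $Q_{l+1}$ determine $P$. Thus $\En(f\circ S)\le\En^x(f)$, which
proves the first inequality.

For the second, let $\Var_R$ be the variance under uniform refilling of a
block $R$. Let $W_j=\E\sum_R\Var_Rf$, summed over blocks of level $j$. For
$j\in\{l,l+1\}$ a pair lies in at most $k+1$ such blocks, so
$W_j\le(k+1)\tau_j\En(f)$. Moreover $\tau_{l+1}\le C\tau_l$, as in \cite{CLS}:
on $\Omega_{l+1}$ the variances given $V$ and given $H$ are at most $2\tau_l$
times the energy, and $V\cap H$ has probability at least $1/8$. It therefore
suffices to prove, for $g=\E[f\mid S]$, that
\[
\E\Var(f\mid S)+\En^x(g)\le C(W_l+W_{l+1}).
\]

Given $S$, the fillings of its horizontal pairs and of its remaining tiles are
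independent, and uniform on $V_{l+1}^c$ and $\Omega_l$ respectively.
Subadditivity bounds the first term.

Now fix a horizontal pair $Q$ of $S$. Let $R_i$ be the tiles of $S$, at most
two, that form a horizontal pair with $Q^-$ or $Q^+$ in $S^Q$. They lie in no
horizontal pair of $S$. Let $X(S,Q)$ be obtained from the fibre over $S$ by
allowing every filling of $Q$. In this product set, the fibres over $S$ and
$S^Q$ are events of probability at least $c$ which depend only on the fillings
of $Q$ and the $R_i$. Hence
\[
\pi_k^x(S)\big(g(S)-g(S^Q)\big)^2
\le C\,\E\Big[1_{X(S,Q)}\Big(\Var_Qf+\sum_i\Var_{R_i}f\Big)\Big].
\]
For fixed $Q$ the sets $X(S,Q)$ are disjoint, since refilling $Q$ from $V^c$
recovers $S$. Each $R_i$ determines $Q$. Summation completes the proof.
\end{proof}

It remains to control the dependence on $x$. We move the measure by a Markov
generator, and estimate its commutator with the gradient in the manner of
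Bakry and \'Emery \cite{BE}.

\begin{lemma}\label{lm:stable}
The function $\log\bar\tau_k(x)$ is Lipschitz, and almost everywhere
\[
\frac{d}{dx}\log\bar\tau_k(x)\le C\,\Theta,\qquad
\Theta=\sum_{j\le k}\delta^j\big(j\bar\tau_j(x)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The Lipschitz property holds because the weights are smooth and positive. In
this proof expectations refer to $\pi^x$, and $\tau_j,\bar\tau_j$ are evaluated
at $x$. Choose $i\le k$ and $f$ on $\Omega_i$ with $\En^x(f)=1$ and
$\Var f=\bar\tau_k$.

\emph{The generator.} For a free node $R$ of level $j$, put
$\kappa_R=1/(1+x_j)$ if it has a parent labelled $\lh$, and $\kappa_R=1$
otherwise. Differentiating the rule that generates the labels gives
\[
\partial_x\log\pi^x(T)=\sum_{R\text{ free}}\kappa_R\,\frac{dx_j}{dx}\,
\frac{1_{\{R\text{ has label }\lv\}}-x_j}{x_j(1-x_j)} .
\]
Let $c_R(T)=\kappa_R(1-x_j)^{-1}dx_j/dx$ if $R$ is a free $\lh$-node of $T$,
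and $c_R(T)=0$ otherwise. Then $0\le c_R\le C\delta^j$. Let $K_R$ average over
refillings of the block $R$ according to $\pi_j^x(\cdot\mid V)$. Put
$\Delta_R=K_R-1$ and $\Gen=\sum_Rc_R\Delta_R$. Conditioning on the tree outside
each node, we get $\partial_x\E G=\E\Gen G$ for every $G$.

Free nodes of one level are disjoint, so the definition of $\tau_j$ gives
\begin{equation}\label{eq:free}
\E\sum_{R\text{ free of level }j}K_R\big[(f-f(T))^2\big](T)\le C\tau_j .
\end{equation}
Test $\pi^{x-t}$ with the function $f+t\Gen f$. At $t=0$ its mean has
derivative zero. Its variance has derivative $\E[2f\Gen f-\Gen(f^2)]$, which
is at least $-C\bar\tau_k$ by \eqref{eq:free}. So it suffices to bound the
derivative of its energy by $C\Theta$. That derivative is
$\E\sum_{P,R}I_{P,R}$, where
\[
I_{P,R}=2D_Pf\cdot D_P(c_R\Delta_Rf)-c_R\,\Delta_R\big((D_Pf)^2\big).
\]

\emph{Terms with a sign.} If $P$ is not a horizontal pair of $T$, then
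$I_{P,R}\le0$. Suppose that it is, and that $c_R(T)=c_R(T^P)>0$. As $P$ and
$R$ are nodes, either they are disjoint or $P\subset R$. In the first case
$D_P$ commutes with $K_R$, and $I_{P,R}=-c_RK_R[(D_Pf-D_Pf(T))^2]\le0$. In the
second case $D_PK_Rf=0$, and again $I_{P,R}\le0$.

\emph{The other terms.} Call $(P,R)$ exceptional if $c_R(T)\ne c_R(T^P)$. Then
\[
I_{P,R}\le c_R(T)(D_Pf)^2
+2|D_Pf|\big(c_R(T)|\Delta_Rf(T)|+c_R(T^P)|\Delta_Rf(T^P)|\big).
\]
By Lemma \ref{lm:flip}, each $(T,P)$ has boundedly many exceptional $R$ of each
level $j$. By Cauchy--Schwarz, it remains to prove
\begin{equation}\label{eq:exc}
\E\sum_{c_R(T)>0}\big(\Delta_Rf(T)\big)^2
+\E\sum_{c_R(T^P)>0}\big(\Delta_Rf(T^P)\big)^2\le Cj\bar\tau_j ,
\end{equation}
where both sums run over exceptional $(P,R)$ with $R$ of level $j$.

In the first sum, $R$ is $Q_m$, or $B_m$, or $B_{j+1}^\pm$ with $j+1<m$. So
$(T,R)$ leaves at most three choices of $P$, and \eqref{eq:free} applies.

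In the second sum, $R$ is $Q_{j+1}^\pm$ with $j+1\le m$, or $B_{j+1}^\pm$ with
$j+1<m$. Put $Q=Q_{j+1}$, and sum over $T'=T^P$ instead of $T$, which changes
weights by a bounded factor. Given $(T',R,Q)$, the number of choices of $P$ is
at most the number $N$ of vertical pairs that are wide in $Q$. In $T'$ the node
$R$ is free, and $Q^\pm$ are $\lh$-nodes. Fix $T'$ outside $R\cup Q$. Let the
filling of $R$ vary freely, and let those of $Q^\pm$ other than $R$ vary in
$V^c$. The conditional law $\nu$ on this class of tilings is a product of at
most three measures covered by Lemma \ref{lm:tree}.

We claim that $\E_\nu(3/2)^N\le C$. Take a filling of $Q$ from $V$, and flip
any $r$ of its $N$ wide pairs. Its weight under $\pi^x_{j+1}$ is multiplied by
at least $y^r$. The result determines the original filling, which is recovered
by flipping all wide horizontal pairs. Thus $1_V(1+y)^N$ has mean at most $1$
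under $\pi^x_{j+1}$. The law of the filling of $Q$ under $\nu$ is supported on
$V$ and is at most $C\pi^x_{j+1}$, so the claim follows.

Let $\En_\nu$ count only pairs in $R\cup Q$, and put $G=\Delta_Rf$. We have
$\E_\nu G^2\le C\tau_j\En_\nu(f)$, and $\En_\nu(G)\le C\En_\nu(f)$ by Jensen's
inequality. The entropy inequality
$\E[ZG^2]\le\Ent G^2+\E G^2\log\E e^Z$ and Lemma \ref{lm:tree} give
\[
\E_\nu[NG^2]\le Cj\bar\tau_j\,\En_\nu(f).
\]
For fixed $(R,Q)$ the classes are disjoint. Any one of the nodes $R,Q^-,Q^+$
determines $(R,Q)$ up to boundedly many choices. So on summing over classes,
each term of $\En^x(f)$ is counted boundedly often. This proves \eqref{eq:exc}.
\end{proof}

\begin{proposition}\label{pr:limit}
The limit $\beta=\lim k^{-1}\log_2\tau_k$ exists.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:coarse} and Proposition \ref{pr:upper}, we have
$\bar\tau_j(p_{L+1})\le\bar\tau_{j+L}\le C\rho^{j+L}$. Fix $k$, and let $x$
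increase from $p_{L+1}$ to $p$, a distance of at most $\delta^L$. Note that
$\delta\sqrt\rho<0.8$. As long as $\bar\tau_j(x)\le2\bar\tau_j(p_{L+1})$ for
all $j\le k$, we have $\Theta\le C\rho^{L/2}$. So each $\log\bar\tau_j$
increases by at most $C\cdot0.8^L$. For a large absolute constant $L$ this is
less than $\log2$, and the bound persists up to $x=p$. Hence
\[
\tau_{k+l}\le M_k\tau_l\quad(k\ge1,\ l\ge L),\qquad M_k=Ck\,\bar\tau_{k+L}.
\]
Taking $C\ge2$, the same inequality holds for $\bar\tau$. Iteration gives
\[
\limsup_m m^{-1}\log_2\bar\tau_m\le k^{-1}\log_2M_k
\]
for every $k$. Therefore $k^{-1}\log_2\bar\tau_k$ has a limit $\beta$, and
$\beta\ge1$ by \eqref{eq:diff}. For large $l$ we thus have
$\bar\tau_{2l}>\bar\tau_l$, so $\bar\tau_{2l}\le M_l\tau_l$. This gives
$\tau_l\ge2^{\beta l-o(l)}$.
\end{proof}

\subsection{Trapped blocks}
A block may be trapped by its neighbours, so that no flip can cross its
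boundary. We shall reduce the energy of $\Phi$ by subtracting a small multiple
of the height of trapped blocks, at every scale. This requires cutoff functions
of small energy, and we first show that they can be read off from heights.

A \emph{strip of depth $r$} is a wide dyadic rectangle of height $2^{-r}$. For
$r<k$, call it \emph{live} if it contains a wide tile. The live strips are
exactly the wide $\lh$-nodes. For a strip $A$ of depth $r$, put
$X_A=2^r\int_A\hgt-r$. If $A$ is a block, this is the value of $X=\Phi/n$ on
its filling.

\begin{lemma}\label{lm:detect}
We have $\E X^2\le C$. Given $m$ and $\eta>0$, there is $r>m$ such that for all
$k>r$ the following holds with probability at least $1-\eta$. For each strip
$B$ of depth $m$, the maximum of $X_A$ over strips $A\subset B$ of depth $r$ is
at least $0$ if $B$ is live, and at most $-3$ otherwise.
\end{lemma}

\begin{proof}
The variable $X$ is the sum of $\pm2^{-d}$ over labelled nodes, where $d$ is
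the distance to the root and the sign is positive for $\lh$. Its mean is $-1$
on $V$, and lies in $[1,2]$ on $V^c$. Revealing two sibling labels at distance
$d$ changes its conditional mean by at most $C2^{-d}$. Since
$\sum2^d4^{-d}<\infty$, Azuma's inequality gives $\E e^{3|X|}\le C$. In
particular, $X\ge0$ has probability at least $c$ given $V^c$.

A live strip of level at least $2$ has a live child, and has two with
probability at least $c$. So for large $r$, a live $B$ contains arbitrarily
many live strips of depth $r$ with high probability. Their fillings are
independent and uniform on $V^c$, which settles this case.

Put $\Lambda_{k,r}=\max_A\E e^{3X_A}$ over strips of depth $r$. On $V$, the
value of $X_A$ is the average of its values on the two halves, minus $1$.
Splitting into $H$ and $V$ and using convexity, we get
\[
\Lambda_{k,r}\le p\Lambda_{k-1,r-1}+pe^{-3}\Lambda_{k-1,r},\qquad
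\Lambda_{k,0}\le C,\qquad\Lambda_{0,r}=e^{-3r}.
\]
Hence $\Lambda_{k,r}\le C\cdot0.65^r$. By independence of the halves,
$\E[e^{6X_A}\mid V]\le C\cdot0.65^{2r}$. So given $V$, some $X_A$ exceeds $-3$
with probability at most $C\cdot0.845^r$. A strip $B$ that is not live lies in
a wide $\lv$-node of depth at most $m$. Apply the last estimate in each such
node.
\end{proof}

\begin{proposition}\label{pr:lower}
There is $\gamma<2$ with $\tau_k\ge c(4/\gamma)^k$.
\end{proposition}

\begin{proof}
\emph{Constants.} By the branching just described, the number of live strips
grows exponentially with depth. Fix $m$ such that, with $M=3m+3$, there are
more than $M$ live strips of depth $m$ with probability at least $3/4$ given
$V^c$, for every $k>m$. Take $r$ from Lemma \ref{lm:detect} with
$\eta=2^{-M-1}$, and put $j_0=r+10$. A small $\varepsilon>0$ and a number
$\gamma\in[1.9,2)$ will be chosen last. The constants $c,C$ do not depend on
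them. Below, $\|\cdot\|$ is the $L^2$ norm of functions of tilings.

\emph{Traps.} Divide the square into quarters, and the lower right quarter into
quarters again, obtaining seven \emph{cells}. A tiling in $\Omega_j$, $j>j_0$,
is a \emph{trap} if all cells are blocks, with fillings as shown (the entry
$\Omega$ means no restriction):
\[
\begin{array}{|c|c|}\hline
\Omega&H^c\\\hline
V^c&\begin{array}{c|c}V^c&H^c\\\hline H^c&V^c\end{array}\\\hline
\end{array}
\]
The upper left cell is the \emph{open cell}. A cell filled from $H^c$ has no
proper wide block, and one filled from $V^c$ has no proper tall block. This has
the following consequences for a block $R$ of level $j$ filled with a trap.
\begin{itemize}
\item[(a)] A block wide or tall in $R$ has at least a quarter of its area. In
particular, a pair lies in at most three traps of any given level.
\item[(b)] A block of level at most $j-5$ that overlaps $R$ lies in a cell.
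Otherwise it would meet $R$, or its lower right quarter, in a wide or tall
block of relative area at most $1/8$.
\item[(c)] No other trap $R'$ of level $j$ overlaps the open cell. If, say,
$R'$ is wider than $R$, it must meet $R$ in the upper half. Then the horizontal
bisector of $R'$ cuts the upper right cell, which is impossible.
\end{itemize}

\emph{Construction.} For a function $u$ on $\Omega_i$ and a rectangle $R$ of
level $i$, let $u[R]$ be $u(T|_R)$ if $R$ is a block, and $0$ otherwise. We
define functions $u_j,w_j$ on $\Omega_j$ recursively. On any $\Omega_k$ put
\[
\Psi^l=\Phi+\sum_{i\le l}\ \sum_{R\text{ of level }i}u_i[R],
\]
and write $\Psi_j$ for $\Psi^j$ on $\Omega_j$. For a strip $A$, define on
$\Omega_j$
\[
\Psi_{j,A}=2^j\int_A\hgt+\sum_{i\le j}\ \sum_{R\subset A\text{ of level }i}u_i[R].
\]
For $j\le j_0$, put $w_j=1_{V^c}$. For $j>j_0$, let $\clip$ be truncation to
$[0,1]$, let $A$ and $B$ run over strips of depths $r$ and $m$, and put
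\begin{gather*}
s_B=\clip\Big(2+\max_{A\subset B}\big(2^{r-j}\Psi_{j,A}-r\big)\Big),\\
w_j=\clip\Big(\sum_Bs_B-M\Big)\cdot\max_Bw_{j-m}[B].
\end{gather*}
Thus $0\le w_j\le1$, and $w_j=0$ on $V$.

Put $u_j=0$ unless $j>j_0$ and $5\mid j$. In that case, let $u_j$ be
$-\varepsilon$ times a product of seven factors: $\Psi_{j-2}[Q]$ for the open
cell $Q$, then $w[Q]$ for each cell marked $V^c$, and $w^*[Q]$ for each cell
marked $H^c$. Here $w$ is $w_{j-2}$ or $w_{j-4}$ as appropriate. So $u_j$ is
supported on traps. By (b), if $D_Pu_j[R]\ne0$, then $R$ contains $P$, is a
block of both $T$ and $T^P$, and is a trap in one of them. By (a), at most six
such $R$ exist for given $T$, $P$ and $j$.

\emph{The induction.} Fix $k$, and put $e_j=2^{-k}\En(\Psi^j)$, computed on
$\Omega_k$. We prove for $j\le k$ that
\begin{equation}\label{eq:ind}
\|u_j\|\le\varepsilon^{1/2}2^j,\qquad
\En(u_j)\le\varepsilon^{3/2}\gamma^j,\qquad
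e_j\le9(\gamma/2)^{5\lfloor j/5\rfloor}.
\end{equation}
For $j\le j_0$ this follows from \eqref{eq:diff} if $\gamma$ is close to $2$.
In Steps 1--4 we assume \eqref{eq:ind} up to $j$.

\emph{Step 1: size.} By induction, $\E u_i=0$ and $\E\Psi_i=0$. By (c),
averaging over the open cell shows that the $u_i[R]$ of a given level are
orthogonal. By \eqref{eq:blocks}, the sum of any collection of them on
$\Omega_j$ has norm at most $C\varepsilon^{1/2}2^{(j+i)/2}$. Hence for every
strip $A$, including the square,
\begin{equation}\label{eq:size}
\Big\|\Psi_{j,A}-2^j\int_A\hgt\Big\|\le C\varepsilon^{1/2}2^j .
\end{equation}

\emph{Step 2: energy in a block.} We claim that
\begin{equation}\label{eq:local}
c2^je_j-C\varepsilon^{3/2}\gamma^j\le\En(\Psi_j)\le C\gamma^j .
\end{equation}
Let $P$ lie in a block $R$ of level $j$ of $T\in\Omega_k$. Then
$D_P\Psi^j-D_P\Psi_j[R]$ is the sum of the $D_Pu_i[R']$ over $i\le j$ and blocks
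$R'\supset P$ that cross $R$.

Consider a nonzero term. The rectangle $\hat R$ spanned by $R$ and $R'$ is a
block, because a tile crossing it would cross $R$ or $R'$. By (a), it has level
$j+1$ or $j+2$. The block $R'$ is wide or tall in $\hat R$, and
$(\hat R,R',P)$ determines $R$. By Section \ref{sec:rec}, the mean number of
possible $(\hat R,R')$ is at most $C2^{k-j}(2p)^{j-i}$. Since $2p<1.9$, the
triangle inequality in $i$ gives
\begin{align*}
\E\sum_R\sum_{P\subset R}\big(D_P\Psi^j-D_P\Psi_j[R]\big)^2
&\le C2^{k-j}\Big(\sum_{i\le j}\sqrt{(2p)^{j-i}\En(u_i)}\Big)^2\\
&\le C2^{k-j}\varepsilon^{3/2}\gamma^j .
\end{align*}
Every horizontal pair lies in some $R$, so \eqref{eq:blocks} yields the lower
bound in \eqref{eq:local}. For the upper bound, restrict $R$ to free nodes.
These are disjoint, are uniformly filled, and number at least $2^{k-j-1}$.

\emph{Step 3: energy in a strip.} Let $\alpha(j,d)$ be the largest value of
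$\En(\Psi_{j,A})^{1/2}$ over strips of depth $d$, and let $d\ge1$. Up to an
additive constant, $\Psi_{j,A}$ restricts on $H$ to the corresponding function
of the half containing $A$. On $V$ it restricts to the sum of the corresponding
functions of the two halves, plus the terms $u_i[R]$ with $R\subset A$ wide.
These terms have total energy at most $C\gamma^j$, by the summation of Step 2.
So for $j\ge2$,
\[
\alpha(j,d)\le\alpha(j-1,d-1)+\sqrt{2p}\,\alpha(j-1,d)+C\gamma^{j/2}.
\]
Starting from \eqref{eq:local}, induction on $d\le r$ gives
$\alpha(j,r)^2\le C\gamma^j$. Thus $\En(s_B)\le C(\gamma/4)^j$.

\emph{Step 4: the cutoffs.} We claim that
\begin{equation}\label{eq:cutoff}
\Pr(w_j=1\mid V^c)\ge1/2,\qquad\En(w_j)\le C(\gamma/4)^j .
\end{equation}
We may assume $j>j_0$. For small $\varepsilon$, Lemma \ref{lm:detect} and
\eqref{eq:size} show that, outside an event of probability $2\eta$, each $s_B$
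is the indicator that $B$ is live. Given the live strips of depth $m$, their
fillings are independent and uniform on $V^c$. By induction, the probability in
\eqref{eq:cutoff} is at least $3/4-2^{-M}-6\eta\ge1/2$.

The first factor of $w_j$ contributes at most $C(\gamma/4)^j$ to its energy.
The second factor can only change under a flip inside a block $B$, since a pair
crossing $B$ prevents $B$ from being live. This change contributes only if
\[
\sum_{B'\ne B}s_{B'}>M-1\qquad\text{and}\qquad
w_{j-m}[B']<1\ \text{ for all }B'\ne B .
\]
These conditions do not involve the filling of $B$, and they have probability
at most $2\eta+2^{-M}=2^{1-M}$. Consequently,
\[
\En(w_j)\le C(\gamma/4)^j+2^{m+2-M}\En(w_{j-m})
=C(\gamma/4)^j+\tfrac12\,4^{-m}\En(w_{j-m}),
\]
and \eqref{eq:cutoff} follows.

\emph{Step 5: the gain.} Assume \eqref{eq:ind} below $l$. There is nothing to
prove at $l$ unless $l>j_0$ and $5\mid l$. By \eqref{eq:size} and Lemma
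\ref{lm:detect}, we have $\|\Psi_{l-2}\|\le C2^l$. By (b), any flip that changes
$u_l$ takes place inside one cell. So \eqref{eq:local} and \eqref{eq:cutoff}
give $\|u_l\|\le C\varepsilon2^l$ and $\En(u_l)\le C\varepsilon^2\gamma^l$. For
small $\varepsilon$, these imply the first two bounds in \eqref{eq:ind}.

Next consider $\E\sum_PD_P\Psi^{l-5}\,D_Pu_l[R]$. In a nonzero term, $P$ lies
in a cell $Q$ of $R$, and (b) shows that $D_P\Psi^{l-5}$ is computed within
$Q$. Given that $R$ is a block, all its cells are blocks with probability at
least $c$, and then their fillings are independent and uniform. The six marked
cells contribute zero, because the factor from the open cell has mean zero. By
\eqref{eq:cutoff}, the open cell contributes at most
$-c\varepsilon\En(\Psi_{l-2})\Pr(R\text{ is a block})$. Summing over $R$ and
using \eqref{eq:blocks}, we obtain
\[
e_l\le e_{l-5}-c\varepsilon2^{-l}\En(\Psi_{l-2})+C\varepsilon^2(\gamma/2)^l .
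\]
Since $e_{l-2}=e_{l-5}$, \eqref{eq:local} gives an absolute $c_0>0$ with
\[
e_l\le(1-2c_0\varepsilon)e_{l-5}+C\varepsilon^2(\gamma/2)^l .
\]
Define $\gamma$ by $(\gamma/2)^5=1-c_0\varepsilon$. For small $\varepsilon$,
this proves the last bound in \eqref{eq:ind}.

Finally, $\En(\Psi_k)\le C\gamma^k$. For small $\varepsilon$, \eqref{eq:diff}
and \eqref{eq:size} give $\Var\Psi_k\ge c4^k$. So $\tau_k\ge c(4/\gamma)^k$.
\end{proof}

\subsection{The mixing exponent}

\begin{theorem}\label{th:main}
There is a constant $z$ with $2<z<2.497$ such that $\trel=n^{z+o(1)}$ and
$\tmix=n^{z+o(1)}$.
\end{theorem}

\begin{proof}
Put $z=1+\beta$, with $\beta$ from Proposition \ref{pr:limit}. Then
$\trel=2n\tau_k=n^{z+o(1)}$. Propositions \ref{pr:lower} and \ref{pr:upper} give
\[
2<1+\log_2(4/\gamma)\le z\le1+\log_2\rho<2.497 .
\]
By Lemma \ref{lm:tree}, we may take $\lambda=Ck\bar\tau_k$ in \eqref{eq:mix}.
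As $|\Omega_k|\le2^n$, we get
$(\trel-1)\log2\le\tmix\le Cnk^2\bar\tau_k=n^{z+o(1)}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The explicit upper bound is needed for the existence of $z$. Errors in the
coarse-grained measure shrink by a factor $\delta$ per level, while the cost of
correcting them grows by at most $\sqrt\rho$. The proof of Proposition
\ref{pr:limit} works because $\delta\sqrt\rho<1$, which the upper bound of
\cite{CLS} does not provide.

We have not optimised the flow $\theta_k$, and the margin by which we prove
$z>2$ is very small. We know no closed formula for $z$. Our argument also does
not remove the factors $n^{o(1)}$, and in particular gives no supermultiplicative
counterpart of Lemma \ref{lm:coarse}. We expect that these factors are absent.

\begin{conjecture}
Both $\trel/n^z$ and $\tmix/n^z$ are bounded away from zero and infinity.
\end{conjecture}

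\end{document}
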